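\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Hermite--Hadamard constant of a convex domain]{A dimension-free formula for the Hermite--Hadamard constant of a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$, $d\geq2$, be convex and bounded, and let $c_d(\Omega)$ be the largest possible ratio between the averages of a non-negative subharmonic function over $\Omega$ and over $\partial\Omega$. We determine $c_d(\Omega)$ for every $\Omega$, up to a factor which depends neither on the domain nor on the dimension:
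\begin{equation*}
  c_d(\Omega)\asymp \frac{|\partial\Omega|}{|\Omega|}\sup_{\partial\Omega}R_\Omega\,.
\end{equation*}
Here $R_\Omega(y)$ is given by an explicit average over the chords issuing from $y$. More generally, if $u$ is the torsion function of $\Omega$ we prove that $|\nabla u|\geq cR_\Omega$ on the boundary, while
\begin{equation*}
  \int_{\partial\Omega}\Phi(|\nabla u|)\,d\sigma\leq\int_{\partial\Omega}\Phi(CR_\Omega)\,d\sigma
\end{equation*}
for all convex non-decreasing $\Phi$, with absolute constants $c,C>0$. Moreover, every point of maximal stress maximizes $R_\Omega$ up to an absolute factor. The sharp uniform bounds $1\leq c_d(\Omega)<d$ are due to Larson.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
For a bounded convex domain $\Omega\subset\R^d$, $d\geq 2$, let $c_d(\Omega)$ be the least constant such that the Hermite--Hadamard inequality
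\begin{equation}\label{eq: HH}
  \frac1{|\Omega|}\int_\Omega f\,dx\leq\frac{c_d(\Omega)}{|\partial\Omega|}\int_{\partial\Omega}f\,d\sigma
\end{equation}
holds for all non-negative subharmonic $f\in C(\overline\Omega)$. This paper is about how $c_d(\Omega)$ can be read off from the geometry of $\Omega$.

The worst case is understood. Following work of Steinerberger~\cite{Steinerberger} and Beck et al.~\cite{Beck}, Larson~\cite{Larson} proved that $1\leq c_d(\Omega)<d$ and that neither bound can be improved. The corresponding extremal problems under a volume or perimeter constraint are studied in~\cite{LuSteinerberger,Hoskins,BFM,BBN}, and the planar problem with prescribed area was recently solved by Young~\cite{Young}.

Much less is known about a \emph{given} domain. One has $c_d(\Omega)=\frac{|\partial\Omega|}{|\Omega|}\|\nabla u_\Omega\|_{L^\infty(\Omega)}$, where $u_\Omega$ is the torsion function,
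\begin{equation}\label{eq: torsion}
  -\Delta u_\Omega=1\ \mbox{ in }\Omega\,,\qquad u_\Omega=0\ \mbox{ on }\partial\Omega\,.
\end{equation}
With $r(\Omega)$ denoting the inradius, the standard two-sided estimates are
\begin{equation*}
  \frac{r(\Omega)}d\leq\frac{|\Omega|}{|\partial\Omega|}\leq\|\nabla u_\Omega\|_{L^\infty}<r(\Omega)\,,\qquad
  \frac2d\|u_\Omega\|_{L^\infty}\leq\|\nabla u_\Omega\|_{L^\infty}^2\leq2\|u_\Omega\|_{L^\infty}\,,
\end{equation*}
see~\cite{Larson} and, for the second pair, which goes back to Weinberger and Payne,~\cite[Section~2]{BBN}. Both are sharp at either end, so each of the quantities involved can miss the maximal gradient by a power of~$d$. We introduce a geometric quantity for which there is no such loss. It describes not only the maximum of $|\nabla u_\Omega|$ but all of its $L^p$-norms on the boundary.

Throughout, $c$ and $C$ denote positive \emph{absolute} constants, whose values may change between occurrences. We write $a\asymp b$ if $cb\leq a\leq Cb$.

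\subsection{Main results}
A point $y\in\partial\Omega$ is \emph{regular} if it has only one supporting hyperplane. Almost every boundary point is regular, and we write $n(y)$ for the inward unit normal. For $\theta\in\mathbb S^{d-1}$ let $L(y,\theta)$ be the length of the chord $\Omega\cap(y+\R\theta)$. At regular points we define $R_\Omega(y)\in[0,\infty)$ by
\begin{equation}\label{eq: def R}
  \frac1{R_\Omega(y)}=d\int_{\mathbb S^{d-1}}\frac{2|\theta\cdot n(y)|}{L(y,\theta)}\,d\theta\,,
\end{equation}
where $d\theta$ is the uniform probability measure. At the remaining points we set $R_\Omega=0$. The integrand is the curvature of the sphere which is tangent to $\partial\Omega$ at $y$ and passes through the other end of the chord. Thus $1/R_\Omega$ is a non-local mean curvature, and it remains informative for polytopes.

\begin{theorem}\label{thm: HH}
  For every $d\geq2$ and every bounded convex domain $\Omega\subset\R^d$,
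  \begin{equation*}
    c_d(\Omega)\asymp\frac{|\partial\Omega|}{|\Omega|}\sup_{\partial\Omega}R_\Omega
    \qquad\mbox{and}\qquad \int_{\partial\Omega}R_\Omega\,d\sigma\asymp|\Omega|\,.
  \end{equation*}
  In particular, $c_d(\Omega)$ is comparable to the ratio between the supremum and the mean of~$R_\Omega$.
\end{theorem}

The proof goes through the torsion function. By~\cite[Theorem~1]{BBN}, $u_\Omega$ is differentiable on $\overline\Omega$, its gradient vanishes at non-regular boundary points, and $|\nabla u_\Omega|$ attains its maximum $\|\nabla u_\Omega\|_{L^\infty(\Omega)}$ on $\partial\Omega$. The points where it does so are called \emph{fail points}. We also recall (see~\cite{DragomirKeady,Beck,Larson}) that this maximum is the essential supremum of $|\nabla u_\Omega|$ on $\partial\Omega$, and that Green's identity gives
\begin{equation}\label{eq: Green}
  \int_\Omega f\,dx\leq\int_{\partial\Omega}f\,|\nabla u_\Omega|\,d\sigma
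\end{equation}
for subharmonic $f\in C(\overline\Omega)$, with equality if $f$ is harmonic. In other words, $|\nabla u_\Omega|\,d\sigma$ is harmonic measure integrated over all poles. Theorem~\ref{thm: HH} is a consequence of the following description of this measure.

\begin{theorem}\label{thm: torsion}
  There are absolute constants $c,C>0$ such that the following holds for every $d\geq2$ and every bounded convex domain $\Omega\subset\R^d$.
  \begin{enumerate}
    \item[(i)] At every $y\in\partial\Omega$ we have $|\nabla u_\Omega(y)|\geq cR_\Omega(y)$.
    \item[(ii)] At every fail point $y$ we have $|\nabla u_\Omega(y)|\leq CR_\Omega(y)$.
    \item[(iii)] For every convex non-decreasing $\Phi\colon[0,\infty)\to\R$,
    \begin{equation*}
      \int_{\partial\Omega}\Phi(|\nabla u_\Omega|)\,d\sigma\leq\int_{\partial\Omega}\Phi(CR_\Omega)\,d\sigma\,.
    \end{equation*}
  \end{enumerate}
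  In particular, $\|\nabla u_\Omega\|_{L^p(\partial\Omega)}\asymp\|R_\Omega\|_{L^p(\partial\Omega)}$ uniformly in $1\leq p\leq\infty$.
\end{theorem}

\begin{remark} We add some comments on the statement.
\begin{enumerate}
  \item The formula is exact for ellipsoids. There $u_\Omega$ is a quadratic polynomial with Hessian $-A$, where $\operatorname{tr}A=1$. Hence $L(y,\theta)=2|\nabla u_\Omega(y)||\theta\cdot n(y)|/(A\theta\cdot\theta)$, and so $R_\Omega=|\nabla u_\Omega|$.

  \item Part (iii) cannot be replaced by a pointwise bound, even in the plane. On the boundary of a regular hexagon, at distance $\eps$ from a vertex, $R_\Omega=O(\eps)$ while $|\nabla u_\Omega|$ is of order $\eps^{1/2}$.

  \item Saint Venant's conjecture on the location of fail points was disproved by Sweers~\cite{Sweers}; see~\cite{LiYao,BBN} for the present state of the problem. Parts (i) and (ii) give an approximate substitute for all convex domains: a fail point maximizes $R_\Omega$ up to an absolute factor, and wherever $R_\Omega$ is comparable to its supremum so is $|\nabla u_\Omega|$.

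  \item We do not optimize $c$ and $C$. In particular, we do not recover the exact constant $d$ of~\cite{Larson}.
\end{enumerate}
\end{remark}

The reciprocal of the integrand in~\eqref{eq: def R} is the analogue of the tangent-point radius from knot theory~\cite{Gonzalez}, and averaging inverse lengths over directions is familiar from Davies' form of Hardy's inequality~\cite[Section~1.5]{Davies}. We are not aware of an earlier use of~\eqref{eq: def R} in the torsion problem.

\subsection{Other boundary norms and examples}
For $1\leq q\leq\infty$ let $\|\cdot\|_q$ be the $L^q$-norm with respect to $\sigma/|\partial\Omega|$. Let $c_d(\Omega;q)$ be the least constant such that
\begin{equation*}
  \frac1{|\Omega|}\int_\Omega f\,dx\leq c_d(\Omega;q)\|f\|_q
\end{equation*}
for all $f$ as in~\eqref{eq: HH}, so that $c_d(\Omega;1)=c_d(\Omega)$.

\begin{corollary}\label{cor: Lq}
  Let $\Omega\subset\R^d$, $d\geq2$, be a bounded convex domain and let $1/p+1/q=1$. Then
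  \begin{equation*}
    c_d(\Omega;q)\asymp\frac{|\partial\Omega|}{|\Omega|}\|R_\Omega\|_p\asymp\frac{\|R_\Omega\|_p}{\|R_\Omega\|_1}\,.
  \end{equation*}
\end{corollary}

Finding the order of these constants is now a matter of computing a Gaussian integral. We illustrate this with three examples. The last concerns the constants $c_{d,\alpha}$ of~\cite{Larson}, defined as the supremum of $|\Omega|^{-\frac\alpha d}|\partial\Omega|^{\frac{\alpha-1}{d-1}}\|\nabla u_\Omega\|_{L^\infty(\Omega)}$ over all bounded convex $\Omega\subset\R^d$.

\begin{corollary}\label{cor: examples}
  Let $d\geq2$.
  \begin{enumerate}
    \item[(a)] If $\Omega$ is a cube, $1/p+1/q=1$ and $m=\min\{p,d\}$, then $c_d(\Omega;q)\asymp m/\sqrt{\log(m+1)}$. In particular, $c_d(\Omega)\asymp d/\sqrt{\log d}$.
    \item[(b)] If $\Omega$ is a regular cross-polytope, then $c_d(\Omega)\asymp\sqrt{d/\log d}$.
    \item[(c)] For $0\leq\alpha\leq d$ we have $c_{d,\alpha}\asymp d^{\alpha/d}$.
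  \end{enumerate}
\end{corollary}

\section{Proof of Theorems~\ref{thm: HH} \&~\ref{thm: torsion}}

From now on we write $u=u_\Omega$ and $R=R_\Omega$. Every non-negative continuous function on $\partial\Omega$ has a non-negative harmonic extension. Hence~\eqref{eq: Green} and duality give
\begin{equation*}
  c_d(\Omega;q)=\frac{|\partial\Omega|}{|\Omega|}\|\nabla u\|_p\qquad\mbox{and}\qquad\|\nabla u\|_1=\frac{|\Omega|}{|\partial\Omega|}\,.
\end{equation*}
Theorem~\ref{thm: torsion} therefore implies Corollary~\ref{cor: Lq}. Since (i) and (ii) give $\|\nabla u\|_\infty\asymp\sup R$, it also implies Theorem~\ref{thm: HH}.

Harnack chains and covering arguments produce constants which depend on $d$, so we work with Brownian motion instead. Probabilistic arguments were applied to $\nabla u$ in~\cite{LuSteinerberger,BFM}, and the idea of studying a boundary derivative through Brownian motion conditioned to stay in a half-space goes back at least to Burdzy~\cite{Burdzy}. For (iii) we compare $u$ with the solution of the elastic--plastic torsion problem with yield stress $t$. The excess of $|\nabla u|$ over $t$ is controlled by the volume of the plastic region. That region projects to points where $R\geq ct$, but in high dimensions it may reach depths much larger than $t$. The main difficulty is to bound the volume of this deep part.

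We begin by fixing notation and recording four facts. Let $\delta(x)=\dist(x,\Omega^c)$, which is concave in $\Omega$. Let $B$ be standard Brownian motion and $\zeta$ its exit time from $\Omega$, so that $u(x)=\frac12\E_x\zeta$.

\smallskip
\noindent\emph{Gaussian form of $R$.} Given a regular point $y$, we use coordinates $x=(x_1,x')$ in which $y=0$ and $n(y)=e_1$. Then $0<\delta(x)\leq x_1$ in $\Omega$. Let $G=(G_1,G')$ be a standard Gaussian vector, and put
\begin{equation*}
  Z=|G_1|\,,\qquad \Lambda=\sup\{\lambda:\lambda(Z,G')\in\Omega\}\,,\qquad K_a=\{x':(a,x')\in\Omega\}\,.
\end{equation*}
The Gaussian mean of a $2$-homogeneous function is $d$ times its spherical mean, and $Z\Lambda\leq a$ if and only if $aG'/Z\notin K_a$. Thus
\begin{equation}\label{eq: Gaussian R}
  \frac1{R(y)}=2\,\E\Bigl[\frac Z\Lambda\Bigr]=2\int_0^\infty\psi(a)\frac{da}{a^2}\,,\qquad\mbox{where }\ \psi(a)=\E[Z^2;\,aG'/Z\notin K_a]\,.
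\end{equation}
The function $\psi$ is non-decreasing and at most $1$. If $0\in K_a$, we denote the Minkowski functional of $K_a$ by $\|\cdot\|_{K_a}$ and set $N_a=\|G'\|_{K_a}$. In this case
\begin{equation}\label{eq: psi}
  \psi(a)=\E[Z^2;\,Z\leq aN_a]\,.
\end{equation}

\smallskip
\noindent\emph{Moments.} The third moment of a norm of a Gaussian vector is at most an absolute constant times the cube of its median~\cite[Section~3.1]{LT}. Applying this to the norm $\max\{\|x'\|_{K_a},\|{-x'}\|_{K_a}\}$ we get
\begin{equation}\label{eq: moments}
  \Prob(N_a\leq m)\geq\tfrac34\quad\Longrightarrow\quad(\E N_a^3)^{1/3}\leq Cm\,.
\end{equation}

\smallskip
\noindent\emph{Normal coordinates.} For regular $y$, the set of $h\geq0$ with $\delta(y+hn(y))=h$ is an interval $[0,\ell(y)]$. For $h>0$ the map $y\mapsto y+hn(y)$ takes $\{\ell\geq h\}$ onto $\{\delta=h\}$. It is $1$-Lipschitz, being a restriction of the nearest point projection onto the convex set $\{\delta\geq h\}$. By the coarea formula, every Borel function $F\geq0$ therefore satisfies
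\begin{equation}\label{eq: normal}
  \int_\Omega F\,dx\leq\int_{\partial\Omega}\int_0^{\ell(y)}F(y+hn(y))\,dh\,d\sigma(y)\,.
\end{equation}

\smallskip
\noindent\emph{Admissible functions.} We call $v\colon\overline\Omega\to\R$ \emph{$t$-admissible} if it is $t$-Lipschitz, vanishes on $\partial\Omega$, and satisfies $0\leq-\Delta v\leq1$ in the sense of distributions. In that case $0\leq v\leq t\delta$ and
\begin{equation}\label{eq: potential}
  v(x)=\frac12\E_x\int_0^\zeta(-\Delta v)(B_s)\,ds\,.
\end{equation}
By the strong Markov property, every stopping time $S$ satisfies
\begin{equation}\label{eq: Dynkin}
  v(x)\leq\tfrac12\E_xS+\E_x[v(B_S);\,S<\zeta]\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: torsion}]
There are five steps. The first two prove (i) and (ii), and the remaining three prove (iii).

\medskip
\noindent{\bf Step 1:} (The pointwise lower bound)
Let $y$ be a point with $R(y)>0$, and use the coordinates above. By scaling we may assume that $R(y)=1$. Since $\psi$ is monotone,~\eqref{eq: Gaussian R} gives $\psi(a)\leq a/2$. If $0\notin K_a$, then $K_a$ lies on one side of a hyperplane through the origin, and so $\psi(a)\geq1/2$. Consequently
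\begin{equation}\label{eq: axis}
  (a,0)\in\Omega\quad\mbox{for }0<a<1\,.
\end{equation}
For $0<\eta\leq1$ we have $\E[Z^2;Z\leq\eta]\geq\eta^3/8$. As $Z$ and $N_a$ are independent,~\eqref{eq: psi} yields $\Prob(aN_a\geq\eta)\leq4a/\eta^3$. Taking $\eta=(16a)^{1/3}$ and using~\eqref{eq: moments} we obtain
\begin{equation}\label{eq: slices}
  \E N_a\leq Ca^{-2/3}\quad\mbox{for }0<a\leq1/16\,.
\end{equation}

Let $0<\eps\leq1/8$, and let $X=(X^1,X')$ be Brownian motion from $\eps e_1$ conditioned to stay in $\{x_1>0\}$, that is, its Doob transform by $x_1$. Then $X^1$ is a three-dimensional Bessel process started at $\eps$ and $X'$ is a Brownian motion started at $0$. If $\zeta_X$ is the exit time of $X$ from $\Omega$, then
\begin{equation}\label{eq: Doob}
  \frac{u(\eps e_1)}\eps=\frac12\E\int_0^{\zeta_X}\frac{ds}{X^1_s}\,.
\end{equation}
The process $1/X^1$ is a positive supermartingale with $\E[1/X_s^1]\leq s^{-1/2}$, and $\|X'\|_{K_a}$ is a non-negative submartingale. Set $a_k=2^{-6k/5}$ for $k\geq4$. The maximal inequalities and~\eqref{eq: slices} give
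\begin{align*}
  \Prob\Bigl(\inf_{s\geq4^{-k-1}}X^1_s\leq a_k\Bigr)&\leq2^{k+1}a_k=2\cdot2^{-k/5}\,,\\
  \Prob\Bigl(\sup_{s\leq4^{-k}}\|X'_s\|_{K_{a_k}}\geq\tfrac12\Bigr)&\leq C2^{-k}a_k^{-2/3}=C2^{-k/5}\,,\\
  \Prob\Bigl(\sup_{s\leq4^{-k}}X^1_s\geq\tfrac14\Bigr)&\leq C2^{-k}\,.
\end{align*}
Hence there is an absolute $k_0$ such that, with probability at least $1/2$, none of these events occurs for any $k\geq k_0$.

Suppose that this is the case, and let $4^{-k-1}\leq s\leq4^{-k}$ with $k\geq k_0$. Then $X_s$ is the midpoint of $(a_k,2X'_s)$ and $(2X_s^1-a_k,0)$. Both points lie in $\Omega$, the second by~\eqref{eq: axis}. Thus $X$ stays in $\Omega\cap\{x_1<1/4\}$ up to time $4^{-k_0}$, and~\eqref{eq: Doob} gives $u(\eps e_1)/\eps\geq4^{-k_0}$. Letting $\eps\to0$ proves~(i).

\medskip
\noindent{\bf Step 2:} (Points of maximal slope)
We show that there is an absolute $c_0>0$ such that, for every $t$-admissible $v$ and every regular point $y$,
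\begin{equation}\label{eq: flat}
  \lim_{\eps\to0^+}\frac{v(y+\eps n(y))}\eps=t\quad\Longrightarrow\quad R(y)\geq c_0t\,.
\end{equation}
Part (ii) is the case $v=u$, $t=\|\nabla u\|_{L^\infty(\Omega)}$.

Use the coordinates at $y$, start $B=(B^1,B')$ at $\eps e_1$, and let $\zeta_0$ be the first zero of $B^1$. If $S\leq\zeta_0$ is an integrable stopping time, then $B^1_S\geq0$ and $\E B^1_S=\eps$. Since $v\leq tx_1$, it follows from~\eqref{eq: Dynkin} that
\begin{equation}\label{eq: defect}
  t\,\E[B^1_S;\,B_S\notin\Omega]\leq\tfrac12\E S+t\eps-v(\eps e_1)=\tfrac12\E S+o(\eps)\,.
\end{equation}

Fix $0<a\leq t/28$ and put $s=\sqrt{at/28}$, so that $a\leq s$. Let $Y=B^1_{s^2\wedge\zeta_0}$. If $Y\leq a$ we set $S=s^2\wedge\zeta_0$. If $Y>a$ we let $S$ be the first time after $s^2$ at which $|B^1-Y|=Y-a$. Then $S\leq\zeta_0$ and $\E S\leq2\E Y^2$. By the reflection principle, $\Prob(Y>h)=\Prob(|sG_1-h|<\eps)$ for $h>0$. Therefore, as $\eps\to0$,
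\begin{equation*}
  \frac{\Prob(Y>a)}\eps\to\frac{2e^{-a^2/(2s^2)}}{\sqrt{2\pi}\,s}\qquad\mbox{and}\qquad\frac{\E Y^2}\eps\to\frac{4s}{\sqrt{2\pi}}\,.
\end{equation*}
Given $Y>a$, we have $S\geq s^2$, and $B^1_S=a$ with probability $1/2$. The time $S$ depends only on $B^1$, so conditionally on $B^1$ the vector $B'_S$ has the law of $\sqrt S\,G'$. Put
\begin{equation*}
  \kappa=\inf_{s'\geq s}\Prob(s'G'\notin K_a)\,.
\end{equation*}
The left-hand side of~\eqref{eq: defect} is then at least $\frac12ta\kappa\,\Prob(Y>a)$. Dividing by $\eps$ and passing to the limit we find
\begin{equation*}
  \kappa\leq4\sqrt e\,\frac{s^2}{at}<\frac14\,.
\end{equation*}

So $\Prob(s'G'\in K_a)\geq3/4$ for some $s'\geq s$. This forces $0\in K_a$, and it gives $\Prob(N_a\leq1/s)\geq3/4$. By~\eqref{eq: psi} and~\eqref{eq: moments},
\begin{equation*}
  \psi(a)\leq a^3\,\E N_a^3\leq C(a/t)^{3/2}\quad\mbox{for }0<a\leq t/28\,.
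\end{equation*}
Inserting this in~\eqref{eq: Gaussian R}, and using $\psi\leq1$ for larger $a$, we get $1/R(y)\leq C/t$. This proves~\eqref{eq: flat}.

\medskip
\noindent{\bf Step 3:} (The plastic region)
For each $t>0$ there is a $t$-admissible function $v_t$ such that
\begin{equation}\label{eq: plastic}
  -\Delta v_t=1\ \mbox{ a.e.\ in }\Omega\setminus\Pi_t\,,\qquad\mbox{where }\ \Pi_t=\{x\in\Omega:v_t(x)=t\delta(x)\}\,.
\end{equation}
This is the classical solution of the elastic--plastic torsion problem, see~\cite{BrezisSibony,KS}. As we assume no smoothness of $\partial\Omega$, we recall its construction by penalization.

Let $\beta_k(r)=\min\{kr_+,1\}$, and let $w_k\in H^1_0(\Omega)$ solve $-\Delta w_k=\beta_k(t\delta-w_k)$. This is the Euler--Lagrange equation of a coercive convex functional. Since $0\leq w_k\leq u$, the function $w_k$ is continuous on $\overline\Omega$. The function $w_k-t\delta$ is subharmonic where it is positive, and so $w_k\leq t\delta$. For $z\in\R^d$, the function $w_k(x+z)-w_k(x)-t|z|$ is therefore non-positive on the boundary of $\Omega\cap(\Omega-z)$. It is subharmonic where it is positive, because $\beta_k$ is monotone and $\delta$ is $1$-Lipschitz. Hence $w_k$ is $t$-Lipschitz. Any uniform limit $v_t$ of a subsequence has the required properties.

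Suppose that $y+hn(y)\in\Pi_t$ for some $0<h\leq\ell(y)$. The Lipschitz bound then forces $v_t(y+\eps n(y))=t\eps$ for all $0\leq\eps\leq h$, and so $R(y)\geq c_0t$ by~\eqref{eq: flat}. Thus~\eqref{eq: normal} gives, for every Borel function $\varphi\geq0$,
\begin{equation}\label{eq: shadow}
  \int_{\Pi_t}\varphi(\delta(x))\,dx\leq\sigma(\{R\geq c_0t\})\int_0^\infty\varphi(h)\,dh\,.
\end{equation}

We next show that
\begin{equation}\label{eq: excess}
  \int_{\partial\Omega}(|\nabla u|-t)_+\,d\sigma\leq|\Pi_t|\,.
\end{equation}
The function $\chi=1-(1-\delta/\eps)_+^2$ belongs to $H^1_0(\Omega)$ and takes values in $[0,1]$. Since $\delta$ is concave, $-\Delta\chi\geq2\eps^{-2}\one_{\{\delta<\eps\}}$. As $u-v_t\geq(u-t\delta)_+$, we deduce from~\eqref{eq: plastic} that
\begin{equation}\label{eq: layer}
  |\Pi_t|\geq\int_\Omega(1+\Delta v_t)\chi\,dx=\int_\Omega\nabla(u-v_t)\cdot\nabla\chi\,dx\geq\frac2{\eps^2}\int_{\Omega\cap\{\delta<\eps\}}(u-t\delta)_+\,dx\,.
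\end{equation}
Let $M=\|\nabla u\|_{L^\infty(\Omega)}$, so that $0\leq M\delta-(u-t\delta)_+\leq M\delta$. By~\eqref{eq: normal} and the reverse Fatou lemma,
\begin{equation*}
  \limsup_{\eps\to0}\frac2{\eps^2}\int_{\Omega\cap\{\delta<\eps\}}\bigl(M\delta-(u-t\delta)_+\bigr)\,dx\leq\int_{\partial\Omega}\bigl(M-(|\nabla u|-t)_+\bigr)\,d\sigma\,.
\end{equation*}
Moreover, $2\eps^{-2}\int_{\{\delta<\eps\}}\delta\,dx\to|\partial\Omega|$, by the coarea formula and the continuity of the perimeter on convex bodies. Together with~\eqref{eq: layer} these two facts prove~\eqref{eq: excess}.

\medskip
\noindent{\bf Step 4:} (The volume of the deep part)
For $T>0$ and $x\in\Omega$ let
\begin{equation*}
  U_T(x)=\frac1T\,\E_x[\zeta\wedge T]=\frac1T\int_0^T\Prob_x(\zeta>s)\,ds\,.
\end{equation*}
This function is smooth and positive in $\Omega$, and
\begin{equation}\label{eq: equation U}
  -\tfrac T2\Delta U_T(x)=\Prob_x(\zeta\leq T)\geq1-U_T(x)\,.
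\end{equation}
Comparison with a half-space shows that $U_T\leq2\delta/\sqrt T$.

The function $\sqrt{U_T}$ is concave (compare~\cite{IshigeSalani}). Indeed, the square root of the torsion function of any bounded convex domain is concave~\cite{MakarLimanov,Kennington}. Apply this to the product of $\Omega$ with the centred ball of radius $\sqrt{NT}$ in $\R^N$. As $N\to\infty$ the exit time from that ball, starting at its centre, tends to $T$ in probability. So the torsion function of the product at $(x,0)$ tends to $\frac T2U_T(x)$.

A positive concave function $w$ on $\Omega$ satisfies $|\nabla w|\leq w/\delta$. Consequently
\begin{equation}\label{eq: gradient U}
  \bigl|\nabla\sqrt{U_T}\bigr|\leq\sqrt{U_T}/\delta\qquad\mbox{and}\qquad|\nabla U_T|\leq4/\sqrt T\,.
\end{equation}

As $T$ increases, $U_T(x)$ decreases from $1$ to $0$, and $U_T\leq2U_{2T}$. Let $T(x)$ be the largest $T\in2^{\mathbb Z}$ with $U_T(x)\geq1/3$. Then $1/3\leq U_{T(x)}(x)<2/3$. The goal of this step is to prove that for all $t>0$
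\begin{equation}\label{eq: volume}
  |A_t|\leq Ct\,\sigma(\{R\geq ct\})\,,\qquad\mbox{where }\ A_t=\Bigl\{x\in\Omega:t\leq\frac{T(x)}{\delta(x)}<2t\Bigr\}\,.
\end{equation}
Brownian motion will carry a fixed fraction of the mass of $A_t$ into a plastic region, and we shall bound the density with which it arrives. Let $A_{t,T}=\{x\in A_t:T(x)=T\}$, and let $\tau$ be an exponential time of mean $T$, independent of $B$.

We first claim that there is an absolute $c_1>0$ such that
\begin{equation}\label{eq: descent}
  \Prob_x\bigl(\tau<\zeta,\ U_T(B_\tau)<\tfrac14\bigr)\geq c_1\quad\mbox{for }x\in A_{t,T}\,.
\end{equation}
Let $F(r)=1-r-(1-4r)_+^3$ and $W=F(U_T)$. Then $W\in C^2(\Omega)$, $W$ vanishes continuously on $\partial\Omega$, and
\begin{equation*}
  W-\tfrac T2\Delta W=F(U_T)-\tfrac T2F'(U_T)\Delta U_T-\tfrac T2F''(U_T)|\nabla U_T|^2\,.
\end{equation*}
By~\eqref{eq: equation U} and~\eqref{eq: gradient U}, the right-hand side is bounded in modulus by an absolute constant, and it is non-positive where $U_T\geq1/4$. It\^o's formula thus gives
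\begin{equation*}
  \tfrac13\leq W(x)=\E_x\bigl[(W-\tfrac T2\Delta W)(B_\tau);\,\tau<\zeta\bigr]\leq C\,\Prob_x\bigl(\tau<\zeta,\ U_T(B_\tau)<\tfrac14\bigr)\,,
\end{equation*}
which is~\eqref{eq: descent}.

Now let $t'=c_1t/4$. For $x\in A_{t,T}$, it follows from~\eqref{eq: potential} and~\eqref{eq: plastic} that
\begin{equation*}
  \Prob_x(\tau<\zeta,\ B_\tau\notin\Pi_{t'})\leq\frac1T\,\E_x\int_0^\zeta\one_{\Omega\setminus\Pi_{t'}}(B_s)\,ds\leq\frac{2v_{t'}(x)}T\leq\frac{2t'\delta(x)}T\leq\frac{c_1}2\,.
\end{equation*}
Set $D_T=\Pi_{t'}\cap\{U_T<1/4\}$. In view of~\eqref{eq: descent}, we have $\Prob_x(B_\tau\in D_T)\geq c_1/2$, where the motion is no longer killed at the boundary. Since the Gaussian kernel is symmetric,
\begin{equation}\label{eq: reversal}
  \frac{c_1}2|A_{t,T}|\leq\int_{A_{t,T}}\Prob_x(B_\tau\in D_T)\,dx=\int_{D_T}\Prob_z(B_\tau\in A_{t,T})\,dz\,.
\end{equation}

Fix $z\in D_T$. For $x\in A_{t,T}$ we have $\sqrt{U_T(x)/U_T(z)}\geq\sqrt{4/3}>8/7$. By the concavity of $\sqrt{U_T}$ and~\eqref{eq: gradient U}, the set $A_{t,T}$ lies in a half-space at distance at least $\delta(z)/7$ from $z$. Furthermore, if $y\in\partial\Omega$ is closest to $z$, then
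\begin{equation*}
  \frac T{2t}<\delta(x)\leq\delta(z)+n(y)\cdot(x-z)\quad\mbox{for }x\in A_{t,T}\,.
\end{equation*}
Taking the better of these two half-spaces, we see that $A_{t,T}$ lies in a half-space whose distance from $z$ is at least
\begin{equation*}
  \max\Bigl\{\frac{\delta(z)}7,\ \frac T{2t}-\delta(z)\Bigr\}\geq\frac{14}{15}\cdot\frac{\delta(z)}7+\frac1{15}\Bigl(\frac T{2t}-\delta(z)\Bigr)\geq\frac1{30}\Bigl(\delta(z)+\frac Tt\Bigr)\,.
\end{equation*}
The probability that $B_\tau$ lies in a given half-space at distance $b>0$ from its starting point is $\frac12e^{-b\sqrt{2/T}}$. Therefore
\begin{equation*}
  \Prob_z(B_\tau\in A_{t,T})\leq\exp\Bigl(-\frac{\delta(z)}{30\sqrt T}-\frac{\sqrt T}{30t}\Bigr)\,.
\end{equation*}
We insert this in~\eqref{eq: reversal}, apply~\eqref{eq: shadow} at the level $t'$, and sum over $T$. The result is
\begin{equation*}
  \frac{c_1}2|A_t|\leq\sigma(\{R\geq c_0t'\})\sum_{T\in2^{\mathbb Z}}30\sqrt T\,e^{-\sqrt T/(30t)}\leq Ct\,\sigma(\{R\geq c_0t'\})\,,
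\end{equation*}
and~\eqref{eq: volume} follows.

\medskip
\noindent{\bf Step 5:} (Conclusion)
Let $x\in\Pi_t$ with $\delta(x)\geq t$, and use the coordinates at a boundary point closest to $x$. Then $x_1=\delta(x)$, and $v_t(z)\leq tz_1$ for all $z\in\Omega$. Applying~\eqref{eq: Dynkin} with the deterministic time $S=t\delta(x)/4$ gives
\begin{equation*}
  t\delta(x)=v_t(x)\leq\frac S2+t\bigl(\delta(x)\Prob_x(\zeta>S)+\sqrt S\bigr)\leq t\delta(x)\Bigl(\frac18+\Prob_x(\zeta>S)+\frac12\Bigr)\,.
\end{equation*}
Hence $U_S(x)\geq\Prob_x(\zeta>S)\geq3/8$, and so $T(x)>S/2=t\delta(x)/8$. This means that $x\in A_{2^kt}$ for some $k\geq-3$.

We use~\eqref{eq: shadow} for the part of $\Pi_t$ where $\delta<t$, and~\eqref{eq: volume} for the rest. With~\eqref{eq: excess} this yields absolute constants $c_2,C_2>0$ such that
\begin{equation*}
  \int_{\partial\Omega}(|\nabla u|-t)_+\,d\sigma\leq t\,\sigma(\{R\geq c_0t\})+C\sum_{k\geq-3}2^kt\,\sigma(\{R\geq c2^kt\})\leq C_2\int_{\{R\geq c_2t\}}R\,d\sigma\,.
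\end{equation*}
On $\{R\geq c_2t\}$ we have $R\leq2(R-c_2t/2)_+$. With $C_3=\max\{2C_2,2/c_2\}$ we conclude that
\begin{equation*}
  \int_{\partial\Omega}(|\nabla u|-t)_+\,d\sigma\leq\int_{\partial\Omega}(C_3R-t)_+\,d\sigma
\end{equation*}
for all $t>0$, and by continuity also for $t=0$. Every convex non-decreasing $\Phi$ can be written as $\Phi(r)=\Phi(0)+\int_{[0,\infty)}(r-t)_+\,d\mu(t)$ with a non-negative measure $\mu$. This proves (iii). The equivalence of norms follows from (i) and the choice $\Phi(r)=r^p$, letting $p\to\infty$ for the endpoint.
\end{proof}

\section{The constants of some particular domains}

In this section we use~\eqref{eq: Gaussian R} in the form $1/R=2\,\E[Z/\Lambda]$.

\begin{proof}[Proof of Corollary~\ref{cor: examples}]
(a) Let $\Omega=(-1,1)^d$, so that $|\partial\Omega|/|\Omega|=d$. By Corollary~\ref{cor: Lq} we need to show that $\|R\|_p\asymp m/(d\sqrt{\log(m+1)})$. By symmetry we may take $y=(-1,1-s_2,\ldots,1-s_d)$, with the $s_i$ independent and uniform on $(0,1)$. Then
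\begin{equation}\label{eq: cube}
  \max_{i\geq2}\frac{(G_i)_+}{s_i}\leq\frac1\Lambda\leq Z+\max_{i\geq2}\frac{|G_i|}{s_i}\,.
\end{equation}
Let $k=\min\{\lfloor m\rfloor,d-1\}$, and let $s_k^*$ be the $k$-th smallest of the $s_i$. The lower bound in~\eqref{eq: cube} gives $R\leq Cs_k^*/\sqrt{\log(k+1)}$. The $j$-th moment of $s_k^*$ equals $\prod_{i=0}^{j-1}\frac{k+i}{d+i}$, and $s_k^*\leq1$. Hence $\|s_k^*\|_p\leq Cm/d$, which proves the upper bound for $\|R\|_p$.

For the lower bound set $\eta=m/(2d)$ and $b=\sqrt{2\log(m+1)}/\eta$. The event that all $s_i\geq\eta$ has probability at least $e^{-m}$. Conditionally on this event, the mean of $\max_{i\geq2}|G_i|/s_i$ over both $G$ and the $s_i$ is at most
\begin{equation*}
  b+2d\int_\eta^1\E\Bigl(\frac{|G_2|}s-b\Bigr)_+ds\leq b+2d\int_\eta^1e^{-b^2s^2/2}\,\frac{ds}s\leq b+\frac{2d}{m+1}\leq Cb\,.
\end{equation*}
By~\eqref{eq: cube} the conditional mean of $1/R$ is at most $Cb$. Since $m\leq p$, Jensen's inequality gives $\|R\|_p\geq c/b$, as required.

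\smallskip
(b) Let $\Omega=\{x:\sum_i|x_i|<d\}$, so that $|\partial\Omega|/|\Omega|=\sqrt d$. On the relative interior of a facet $L(\cdot,\theta)$ is concave, and hence $1/R$ is convex. By symmetry $R$ is therefore maximal at $y=(1,\ldots,1)$. In the original coordinates, the direction $-G$ points into $\Omega$ when $Z=d^{-1/2}\sum_iG_i$ is positive. From the identity
\begin{equation*}
  \sum_i|1-\lambda G_i|=d-\lambda\sqrt d\,Z+2\sum_i(\lambda G_i-1)_+
\end{equation*}
we see that the exit parameter $\Lambda$ of this ray is determined by
\begin{equation*}
  2\sum_i(G_i-1/\Lambda)_+=\sqrt d\,Z\,.
\end{equation*}
In particular $1/\Lambda\leq\max_iG_i$. On the other hand, with probability tending to one as $d\to\infty$, at least $d^{3/4}$ of the $G_i$ exceed $1+\frac12\sqrt{\log d}$. If in addition $1\leq Z\leq2$, then $1/\Lambda\geq\frac12\sqrt{\log d}$. Thus $1/R(y)\asymp\sqrt{\log d}$, and Theorem~\ref{thm: HH} gives the claim.

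\smallskip
(c) The unit ball has volume $\omega_d$ with $\omega_d^{1/d}\asymp d^{-1/2}$, so the bound $c_{d,\alpha}\leq Cd^{\alpha/d}$ is contained in~\cite[Lemma~4.1]{Larson}. For the converse consider the cone
\begin{equation*}
  \Omega=\bigl\{x:x_1>0,\ x_1+|x'|/\sqrt d<1\bigr\}\,,
\end{equation*}
for which $|\Omega|^{1/d}\asymp1$ and $|\partial\Omega|/|\Omega|\asymp d$. At the origin $1/\Lambda=Z+|G'|/\sqrt d$, and so $R(0)\geq1/4$. By Theorem~\ref{thm: torsion}(i),
\begin{equation*}
  c_{d,\alpha}\geq|\Omega|^{\frac{\alpha-d}{d(d-1)}}\Bigl(\frac{|\partial\Omega|}{|\Omega|}\Bigr)^{\frac{\alpha-1}{d-1}}|\nabla u(0)|\geq c\,d^{\frac{\alpha-1}{d-1}}\geq c\,d^{\alpha/d}\,.\qedhere
\end{equation*}
\end{proof}

\end{document}
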